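\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\renewcommand\L{\Lambda}
\renewcommand\H{\mathrm{H}}
\newcommand\C{\mathcal{C}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\CC{\mathrm{C}}
\newcommand\m{\mathfrak{m}}
\newcommand\g{\mathfrak{g}}
\newcommand\fD{\mathfrak{D}}
\newcommand\Def{\mathfrak{Def}}
\newcommand\DDef{\mathbf{Def}}
\newcommand\mc{\mathrm{MC}}
\newcommand\MC{\mathbf{MC}}
\newcommand\FMP{\mathrm{FMP}}
\newcommand\SDC{\mathrm{SDC}}
\newcommand\id{\mathrm{id}}
\newcommand\ten{\otimes}
\newcommand\by{\times}
\newcommand\pd{\partial}
\newcommand\eps{\epsilon}
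\newcommand\bt{\bullet}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Map{Map}
\DeclareMathOperator\Fun{Fun}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Tot{Tot}
\DeclareMathOperator\Lie{Lie}

\begin{document}
\title{Universality and Minimal Models for\\ Simplicial Deformation Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Simplicial deformation complexes (SDCs) were introduced by Pridham in \cite{Pr1} (see also \cite{Pr2}) as a substitute for differential graded Lie algebras (DGLAs) which makes sense over any complete Noetherian local ring $\L$. His main theorem (\cite{Pr1} Theorem 3.5) produces an SDC for any deformation problem which is built, by a compatible monad and comonad, from a category whose objects do not deform. He also showed that SDCs and non-negatively graded DGLAs are equivalent when $\L$ is a field of characteristic zero. In \cite{Pr4}, he extended the deformation groupoid of an SDC to simplicial rings, obtaining what is now called a formal moduli problem. There are thus constructions
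$$
\text{Monad and Comonad}\leadsto \text{SDC}\leadsto \text{Formal Moduli Problem}\leadsto \text{Deformation Groupoid}.
$$
They do not tell us which problems have an SDC, how far that SDC is determined, or how small it can be.

In this paper, I show that each of these arrows can be reversed, for every $\L$. A groupoid-valued deformation problem is governed by an SDC \emph{if and only if it is homogeneous}, in the sense of Schlessinger and Rim (Theorem \ref{classical}). No adjunctions need be given, and there are no finiteness conditions. Moreover, every SDC is isomorphic to the SDC of a single monad, so the hypotheses of Pridham's theorem turn out to be necessary as well as sufficient.

For the middle arrow, the result is an equivalence of $\infty$-categories (Theorem \ref{equiv})
$$
\{\text{SDCs over }\L\}[\text{quasi-isomorphisms}^{-1}]\ \simeq\ \{\text{formal moduli problems over }\L\text{ with }\H^{<0}=0\}.
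$$
The condition on $\H^{<0}$ is forced, and it disappears if we allow simplicial SDCs (Theorem \ref{all}). No point over $\L$ is assumed to exist. This matters in mixed characteristic: a DGLA or cosimplicial group over $\L$ has a trivial Maurer--Cartan element, so it cannot govern an object which fails to lift.

SDCs also have a property which DGLAs lack. If $\H^{\le 0}=0$, the problem is governed by a \emph{minimal} SDC $M$, unique up to isomorphism, with
$$
\dim M^n=\sum_i\binom{n}{i}\dim \H^i,
$$
and every derived morphism out of the problem comes from a strict morphism out of $M$ (Theorems \ref{strict} and \ref{minimal}). A DGLA has a model with zero differential only when it is formal. The hypothesis on $\H^0$ cannot be dropped: deformations of a supersingular curve of genus one have no finite-dimensional SDC, and there is a derived counterexample in characteristic zero.

Formal moduli problems have been classified before: by DGLAs in characteristic zero (Pridham \cite{Pr3}, Lurie \cite{Lu1}), and by partition Lie algebras over a field or a complete local base (Brantner and Mathew \cite{BM}, with point-set models in \cite{BCN}). In \cite{Pr3} they are also modelled by simplicial cosimplicial formal schemes, which have minimal models of their own. None of these results produces an SDC outside characteristic zero, and I know of no earlier description there of the image of the functor of \cite{Pr4}, or of its effect on morphisms. The Lie-theoretic classifications are used below only in Example \ref{string}, Corollary \ref{partition} and Theorem \ref{all}.

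The main step is Theorem \ref{key}, which says that derived functions on a Maurer--Cartan space are represented by strict morphisms of SDCs. It rests on a natural projection onto ``primitive'' functions, suggested by the Frobenius structures of Lowen and Mertens \cite{LM}. Automorphisms are handled with bundles of formal coordinates, an idea going back to Gelfand and Kazhdan \cite{GK}.

\tableofcontents

\section{Pre-requisites}

The material in this section is essentially standard. Proofs are included where it is needed in more than the usual generality.

\subsection{Functors on Artinian rings}

Let $k$ be the residue field of $\L$, and $\C_\L$ the category of Artinian local $\L$-algebras with residue field $k$. Tensor products are over $\L$. A functor $F:\C_\L\to\mathrm{Set}$ is \emph{homogeneous} if $F(k)$ is a point and $F$ preserves fibre products $A\by_BC$ with $A\to B$ surjective. It is \emph{smooth} if it preserves surjections. Its tangent space is $t_F=F(k[\eps])$. We call a smooth homogeneous functor a \emph{formal disc}, of dimension $\dim t_F$.

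The letter $V$ will always denote a free $\L$-module, of any rank, and $\hat V$ the formal disc $A\mapsto V\ten\m_A$.

\begin{lemma}\label{lim}
On cofiltered systems $\{M_\alpha\}$ of $\L$-modules of finite length, the functor $\varprojlim V\ten M_\alpha$ is exact, and $\varprojlim^sV\ten M_\alpha=0$ for $s>0$.
\end{lemma}
\begin{proof}
Cofiltered limits of pseudo-compact modules are exact (\cite{Gab} Ch.~IV). We have $V\ten M_\alpha=\Hom_{\mathrm{cts}}(V^\vee,M_\alpha)$, where $V^\vee$ is a projective pseudo-compact module. The functor $\Hom_{\mathrm{cts}}(V^\vee,-)$ is exact and preserves limits, so we may apply it to the complex of products which computes $\varprojlim^s$.
\end{proof}

\begin{lemma}\label{disc}
Let $F$ and $F'$ be homogeneous.
\begin{enumerate}
\item $F$ is a filtered colimit of representable functors $\Spec R_\alpha$.
\item Every linear map $t_F\to V\ten k$ is the derivative of a map $F\to\hat V$.
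\item If $F$ is smooth, then any map $F\to F'$ which is surjective on tangent spaces is isomorphic to a projection $F'\by\hat V\to F'$. In particular, every formal disc is some $\hat V$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a small extension $B\to B'$ with kernel $kt$, the non-empty fibres of $F(B)\to F(B')$ are $t_F$-torsors \cite{Sch}. By induction on length, $F$ therefore preserves injections.

For (1), it suffices to show that $F$ is left exact, and only equalisers are in question. Take $f,g:A\to B$ and $x\in F(A)$ with $fx=gx$. By induction on the length of $B$, we may replace $A$ by the equaliser of the two maps to $B'$. Then $f-g=t\delta$ for a derivation $\delta$, and the corresponding map $A\to k[\eps]$ sends $x$ to $0$. Either $\delta=0$, or this map is surjective and $x$ comes from the equaliser $A\by_{k[\eps]}k$.

For (2), apply Lemma \ref{lim} to the surjections from $\m_{R_\alpha}$ to the relative cotangent spaces. For (3), use (2) to find a map $F\to F'\by\hat V$ which is bijective on tangent spaces. It is an isomorphism by induction along small extensions.
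\end{proof}

\subsection{Formal moduli problems}

Let $\cA$ be the $\infty$-category of simplicial commutative $\L$-algebras $A$ with $\pi_0A\in\C_\L$ and $\pi_*A$ of finite length. A \emph{formal moduli problem} is a functor $X$ from $\cA$ to spaces, with $X(k)$ contractible, which preserves fibre products $A\by_BC$ with $\pi_0A\to\pi_0B$ surjective. We use the following facts from \cite{Lu1} \S1 (compare \cite{Pr3} \S1).

Formal moduli problems form a reflective subcategory $\FMP$ of the functor category, closed under limits and filtered colimits. Its initial object is $\Spec k$, and we write $\bt$ for its final object. Each $X$ has a tangent complex $T(X)$ over $k$, which we grade like a DGLA:
$$
\H^{m+1-j}(X):=\H^{m+1-j}T(X)=\pi_jX(k\oplus k[m]).
$$
The functor $T$ detects equivalences, and preserves limits and filtered colimits. For a map $X\to Y$, let $\H^*(X/Y)$ be the cohomology of the fibre of $T(X)\to T(Y)$. Maps $X\to Y\to Z$ give long exact sequences
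\begin{equation}\label{les}
\cdots\to\H^{j-1}(Y/Z)\to\H^j(X/Y)\to\H^j(X/Z)\to\H^j(Y/Z)\to\cdots.
\end{equation}
Let $\FMP^{\ge n}$ consist of those $X$ with $\H^j(X)=0$ for $j<n$. Call $X$ \emph{pro-representable} if it is a filtered colimit of functors $\Spec A$, for $A\in\cA$.

We regard a homogeneous functor $\varinjlim\Spec R_\alpha$ as a formal moduli problem by forming the same colimit in $\FMP$. This embedding is fully faithful, and does not change the values on $\C_\L$. Note that if $P$ is a Noetherian $\L$-algebra with $P/\mathfrak n=k$, then
$$
\Map_{/k}(P,A)\simeq\varinjlim_s\Map(P/\mathfrak n^s,A)\qquad(A\in\cA).
$$
Indeed, this holds for the Koszul complexes on the $s$th powers of generators of $\mathfrak n$, by nilpotence, and their higher homology is pro-zero.

It follows that the formula $\hat V(A)=V\ten\m_A$ holds on all of $\cA$. It also follows that $\hat V=\varinjlim_j\Map(O_j,-)$, where the $O_j$ are truncated polynomial algebras on finite subsets of a basis. These are finite and free over $\L$, so
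\begin{equation}\label{prod}
\hat V\by\Spec A=\varinjlim_j\Spec(O_j\ten A).
\end{equation}
In particular, the embedding preserves products with formal discs.

A \emph{formal group} will mean a group object $G$ in formal discs. Since $G$ is smooth, the objectwise classifying space $BG$ is a formal moduli problem, with cohomology $t_G$ in degree $0$. The homotopy quotient $Y\mapsto[Y/G]$ identifies $G$-objects of $\FMP$ with objects over $BG$.

\begin{lemma}\label{tot}
If $Y^\bt$ is a cosimplicial formal disc, then $|\Hom(Y^\bt,\hat V)|\simeq\Map(\Tot Y^\bt,\hat V)$.
\end{lemma}
\begin{proof}
The simplicial pro-Artinian ring of functions on $Y^\bt$ is a pro-object $\{R^\alpha_\bt\}$ of simplicial rings whose normalisations have finite length (\cite{Pr3} \S1.3). Each $R^\alpha$ is an object of $\cA$. For fixed $A\in\cA$, the spaces $\Map(R^\alpha_m,A)$ are uniformly truncated, so $\Tot$ commutes with their colimit over $\alpha$. Hence $\Tot Y^\bt=\varinjlim\Spec R^\alpha$.

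The map in question is now the comparison between the limit and the homotopy limit of the simplicial modules $V\ten\m_{R^\alpha}$. By Lemma \ref{lim}, both have homotopy groups $\varprojlim V\ten\pi_*\m_{R^\alpha}$.
\end{proof}

\subsection{Attaching cells}

We need a controlled form of the small object argument of \cite{Lu1} \S1. Write $S_m=\Spec(k\oplus k[m])$. A class $\xi\in\H^{m+1}(U/X)$ is represented by a commutative square from $(S_m\to\Spec k)$ to $(U\to X)$.

Suppose that $m\ge1$ and that $U=\varinjlim\Spec A_\alpha$ is pro-representable. The pushout of $U\leftarrow S_m\to\Spec k$ in $\FMP$ is then
$$
U'=\varinjlim\Spec A'_\alpha,\qquad A'_\alpha=A_\alpha\by_{k\oplus k[m]}k,
$$
and it maps to $X$. We say that $U'$ is obtained by \emph{attaching an $m$-cell along $\xi$}.

\begin{lemma}\label{cells}
Let $U$ be pro-representable and $n\ge1$. Any map $U\to X$ factors through a pro-representable $U'$, obtained by transfinitely attaching cells of dimension $\ge n$, with
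$$
\H^j(U/X)\cong\H^j(U'/X)\quad(j\le n),\qquad\qquad\H^j(U'/X)=0\quad(j>n).
$$
The first cells may be attached along any given basis of $\H^{n+1}(U/X)$.
\end{lemma}
\begin{proof}
Consider a single $m$-cell, attached along $\xi\ne0$. The cofibre of $A'_\alpha\to A_\alpha$ is $k[m]$. For a ring map $A'\to A$ with $m$-connective cofibre $C$, where $m\ge 1$, the map $A\ten^{\mathbf L}_{A'}C\to\mathbf L_{A/A'}$ is an isomorphism on $\pi_{\le m}$ (\cite{Lu2} Proposition 25.3.6.1). Thus $\H^j(U/U')=0$ for $j\le m$, and $\dim\H^{m+1}(U/U')\le1$.

The class of the cell maps to $\xi$, so $\H^{m+1}(U/U')$ maps isomorphically to $k\xi$. By (\ref{les}), the map $\H^j(U/X)\to\H^j(U'/X)$ is bijective for $j\le m$, and has kernel $k\xi$ for $j=m+1$.

Now well-order the classes of degree $>n$, starting with the given basis, and attach a cell along each one whose image is still non-zero. No member of the basis is skipped. Repeat this process countably many times, and take the colimit.
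\end{proof}

\begin{corollary}\label{functions}
A formal moduli problem $X$ is pro-representable if and only if $X\in\FMP^{\ge1}$. In that case, the following hold.
\begin{enumerate}
\item If $\H^j(Y'/Y)=0$ for all $j\ge2$, then every map $X\to Y$ lifts to $Y'$.
\item Let $n\ge1$. Take $X\to Y$ with $\H^{\le n}(X/Y)=0$, and $\bt\to K$ with $\H^{>n}(K)=0$. Every linear map $\lambda:\H^{n+1}(X/Y)\to\H^{n+1}(\bt/K)\cong\H^n(K)$ is induced by a commutative square from $(X\to Y)$ to $(\bt\to K)$.
\item Every linear map $\H^1(X)\to V\ten k$ is induced by a map $X\to\hat V$. In particular, $X$ is a formal disc if its cohomology is concentrated in degree $1$.
\item A map $X\to Y$ in $\FMP^{\ge1}$ which induces an equivalence on $\Map(-,\hat\L)$ is an equivalence.
\end{enumerate}
\end{corollary}
\begin{proof}
Representable functors lie in $\FMP^{\ge1}$. Conversely, if $X\in\FMP^{\ge1}$ then $\H^{\le1}(\Spec k/X)=0$, so Lemma \ref{cells} builds $X$ from $\Spec k$ by attaching cells.
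\begin{enumerate}
\item The obstruction to extending a lift over an $m$-cell lies in $\H^{m+1}(Y'/Y)=0$.
\item By Lemma \ref{cells}, $Y$ is built from $X$ by cells of dimension $m\ge n$, starting with an $n$-cell for each element $b$ of a basis of $\H^{n+1}(X/Y)$. Extend $X\to\bt\to K$ over this cell by a square representing $\lambda(b)$. The obstructions to extending over the other cells lie in $\H^{m+1}(K)=0$.
\item Apply (2) to $\Spec k\to X$, noting that $\H^1(X)$ injects into $\H^2(\Spec k/X)$.
\item By (3), every linear form on $\H^1(X)$ factors through $\H^1(Y)$, so $\H^{\le1}(X/Y)=0$. Suppose that $\H^{\le n}(X/Y)=0$, and take $K=\Omega^{n-1}\hat\L$. The space of squares in (2) is the fibre of $\Map(Y,K)\to\Map(X,K)$, so is contractible. Hence $\H^{n+1}(X/Y)$ has only one linear form, and vanishes.\qedhere
\end{enumerate}
\end{proof}

\subsection{Localisation}

We quote two results of Cisinski (\cite{Cis} \S7.6 and Theorem 7.9.8).

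\begin{theorem}\label{cis}
Let $\C$ be a category of fibrant objects in the sense of \cite{Bro}, with weak equivalences $W$ and $\infty$-categorical localisation $\C[W^{-1}]$.
\begin{enumerate}
\item Let $\Phi$ be a functor from $\C$ to an $\infty$-category $\mathcal D$ with finite limits. Suppose that $\Phi$ preserves the final object and pullbacks along fibrations, and inverts precisely the maps in $W$. Suppose also that every map $X\to\Phi F$ is equivalent, over $\Phi F$, to the image of a map $E\to F$. Then $\Phi$ induces an equivalence $\C[W^{-1}]\simeq\mathcal D$.
\item Suppose that $\C$ has functorial path objects, small products and limits of countable towers of fibrations, and that fibrations and trivial fibrations are stable under these limits. Then for any small category $I$, the localisation of $\Fun(I,\C)$ at the levelwise weak equivalences is $\Fun(I,\C[W^{-1}])$.
\end{enumerate}
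\end{theorem}

\section{Simplicial Deformation Complexes}

\subsection{Definitions}

Let $\Delta_{**}\subset\Delta$ consist of the maps $[m]\to[n]$ which preserve both endpoints. Gluing intervals end to end makes it a monoidal category. A \emph{quasi-comonoid} \cite{Pr5} is a lax monoidal functor on $\Delta_{**}$. It thus has objects $E^n$, codegeneracies $\sigma^i$, inner cofaces $\pd^i$, and a natural associative unital product $*:E^m\by E^n\to E^{m+n}$. The definition in \cite{Pr1} can then be stated as follows.

\begin{definition}
An SDC is a quasi-comonoid in formal discs.
\end{definition}

We recall some facts from \cite{Pr1} \S2.1. The monoid $E^0$ is a group, the \emph{gauge group}. It acts by conjugation on the Maurer--Cartan functor $\{\omega\in E^1:\omega*\omega=\pd^1\omega\}$, and the action groupoid is the deformation groupoid $\Def_E$. The tangent spaces form a cosimplicial vector space $\CC^\bt(E)$, on which the product is given by
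\begin{equation}\label{aw}
x*y=\pd^{m+n}\cdots\pd^{m+1}x+(\pd^0)^my\qquad(x\in\CC^m,\ y\in\CC^n).
\end{equation}
Write $N(E)$ for its normalisation and $\H^*(E)$ for its cohomology. A \emph{quasi-isomorphism} is a morphism inducing an isomorphism on $\H^*$.

Call $E$ \emph{reduced} if $E^0$ is trivial. A formal group $G$ gives a constant SDC $cG$. For any $E$, the maps $(\sigma^0)^n$ define a morphism $E\to cE^0$. Its kernel $\bar E$ is a reduced SDC, on which $E^0$ acts by conjugation. Conversely, an action of $G$ on a reduced SDC $\bar E$ gives an SDC $\bar E\rtimes G$, with terms $\bar E^n\by G$ and product $(x,g)*(y,h)=(x*g(y),gh)$. These constructions are mutually inverse.

A \emph{fibration} is a morphism which is surjective on $\CC^\bt$. By Lemma \ref{disc} it is a projection in each level, so pullbacks along fibrations exist. For a simplicial set $L$, there is an SDC $E^L$ with $(E^L)^n=(E^n)^{L_n}$ (\cite{Pr4} \S3.2). Its operations are
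$$
(\alpha e)(z)=\alpha(e(\alpha^*z)),\qquad(e*f)(z)=e(z|_{[0,m]})*f(z|_{[m,m+n]}),
$$
for $\alpha$ in $\Delta_{**}$ and $e,f$ of levels $m,n$. By the Eilenberg--Zilber theorem, $E\to E^{\Delta^m}$ is a quasi-isomorphism. Hence $E^{\Delta^1}$ is a path object, and SDCs form a category $\SDC$ of fibrant objects. Products, and limits of towers of fibrations, are formed levelwise and commute with $N$, so the hypotheses of Theorem \ref{cis}(2) hold.

\subsection{The derived deformation functor}

Let $\Xi^n$ be the nerve of the poset of subsets of $[n]$ containing $0$ and $n$, ordered by reverse inclusion. For $n\ge1$ this is the cube $\square^{n-1}=(\Delta^1)^{n-1}$. Direct image and concatenation make $\Xi$ a quasi-comonoid in simplicial sets. The following is the construction of \cite{Pr4} \S4, written cosimplicially.

\begin{definition}
For an SDC $E$, put $\mc^m(E)(A)=\Hom(\Xi_m,E(A))$, the set of morphisms of quasi-comonoids. Note that $\mc^m(E)=\mc^m(\bar E)$. Define formal moduli problems
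$$
\MC(E)=\Tot\mc^\bt(E),\qquad\DDef(E)=[\MC(E)/E^0].
$$
\end{definition}

Since $\pi_0\Xi$ is the final quasi-comonoid, $\DDef(E)$ restricts to $\Def_E$ on $\C_\L$. The next lemma is also Pridham's; we prove it in the present notation.

\begin{lemma}\label{tangent}
Each $\mc^m(E)$ is a formal disc, and $T(\DDef(E))\simeq N(E)$ naturally. Hence $\DDef:\SDC\to\FMP^{\ge0}$ preserves the final object and pullbacks along fibrations, and inverts precisely the quasi-isomorphisms.
\end{lemma}
\begin{proof}
First let $E$ be reduced. Call a simplex $I_0\supseteq\dots\supseteq I_m$ of $\Xi^n$ \emph{interior} if $I_0=[n]$ and $I_m=\{0,n\}$, that is, if it does not lie in the boundary of the cube. Cutting at the points of $I_m$ writes any simplex uniquely as a product of iterated cofaces of interior simplices of positive level. Codegeneracies preserve interior simplices. Thus a point of $\mc^m(E)$ is just a family $\omega(s)$, indexed by the interior $m$-simplices, which commutes with codegeneracies.

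The map from $E^n$ to the functor of compatible families of codegeneracies is surjective on tangent spaces, with kernel $N^n(E)$. It is therefore smooth, so families can be lifted level by level, and $\mc^m(E)$ is smooth. Filtering by level also gives a complete filtration on the normalised tangent complex of $\mc^\bt(E)$. Its graded pieces are the normalised cochains on $(\square^{n-1},\pd\square^{n-1})$ with coefficients in $N^n(E)$.

For a normalised tangent vector $\omega$ of degree $m$, let $\int\omega$ be its value on the fundamental chain of $\square^m=\Xi^{m+1}$. This lies in $N^{m+1}(E)$, since codegeneracies make that chain degenerate. Now take $\omega$ of degree $m-1$, and evaluate it on the faces of $\square^m$. The face of subsets omitting $i$ gives $\pd^i\int\omega$. By (\ref{aw}), the faces of subsets containing $i$ give only the terms $\pd^0\int\omega$, for $i=1$, and $\pd^{m+1}\int\omega$, for $i=m$. So $\int$ commutes with the differentials, up to an overall sign. It is a quasi-isomorphism on graded pieces, and hence a quasi-isomorphism.

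In general, $\DDef(E)=\Tot[\mc^\bt(\bar E)/E^0]$. This adds $\CC^0(E)$ in degree $0$, with differential the derivative $\pd^1-\pd^0$ of the action on $\mc^0(\bar E)=\bar E^1$.
\end{proof}

\subsection{Examples}

Let $\Delta_+$ be the category of ordinals $\underline n=\{1,\dots,n\}$, for $n\ge0$, with ordinal sum $+$. Regarding $\underline n$ as the set of edges of $[n]$ identifies $\Delta_+$ with $\Delta_{**}^{\mathrm{op}}$. A quasi-comonoid thus has operators $\beta^*:E^b\to E^a$ for $\beta:\underline a\to\underline b$, with
\begin{equation}\label{sum}
(\beta+\beta')^*(x*y)=\beta^*x*\beta'^*y.
\end{equation}

\begin{example}
For a formal disc $Y$, let $(\Pi Y)^n=Y^{\underline n}$, with concatenation as product. On reduced quasi-comonoids, $\Pi$ is right adjoint to $E\mapsto E^1$. Hence $\MC(\Pi Y)=Y$.
\end{example}

\begin{example}
Take a local ring $R=\L[[t_1,\dots,t_d]]/(f_1,\dots,f_r)$. Let $E^n(A)$ consist of elements $y_i\in\m_A^{\oplus d}$ and $x_{ij}\in\m_A^{\oplus r}$, for $i,j\in\underline n$ with $i<j$. The operators act by substitution in the indices, with the convention $x_{ii}=0$. The product is concatenation, with $x_{ij}=f(y_i)$ when $i$ lies in the first factor and $j$ in the second. The Maurer--Cartan equation is $f(y)=0$, so $E$ governs the functor pro-represented by $R$. Here $f$ need not be algebraic, and $R$ need not map to $\L$.
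\end{example}

\begin{example}\label{linear}
Let $M$ be a cosimplicial abelian group whose normalisation is a bounded complex of finitely generated free groups in positive degrees. Formula (\ref{aw}) makes $M(V):=M\ten_{\mathbb Z}\hat V$ into a reduced SDC. For finite $L$, we have $M(V)^L=(M\ten_{\mathbb Z}\CC^\bt(L,\mathbb Z))(V)$. Using relative cochains, and the horn $\Lambda^n_1\subset\Delta^n$, put
$$
K_n=\CC^\bt(\Delta^n,\pd\Delta^n)\quad(n\ge1),\qquad D_n=\CC^\bt(\Delta^n,\Lambda^n_1)\quad(n\ge2),\qquad D_1=K_1.
$$
The normalisation of $K_n$ is $\mathbb Z$ in degree $n$, and $K_1(V)=\Pi\hat V$. For $n\ge2$, the normalisation of $D_n$ is $\mathbb Z\xrightarrow{\sim}\mathbb Z$ in degrees $n-1,n$. There are exact sequences $0\to K_{n+1}\to D_{n+1}\to K_n\to0$.

By the Dold--Kan correspondence, an acyclic $M$ is a finite sum of groups $D_n$ with $n\ge2$, and any surjective quasi-isomorphism $M\to M'$ splits.
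\end{example}

\section{Functions on a Reduced SDC}

In this section, all SDCs are reduced.

\subsection{Primitive functions}

\begin{definition}
For $n\ge1$, a map $f:E^n\to\hat V$ is \emph{primitive} if $f\circ\pd^i=0$ for $2\le i\le n-1$, and $f(x*y)=0$ whenever $x$ and $y$ both have positive level. Let $P_n(E,V)$ be the group of primitive maps.
\end{definition}

\begin{lemma}\label{prim}
There is a natural isomorphism $\Hom(E,D_n(V))\cong P_n(E,V)$.
\end{lemma}
\begin{proof}
An element of $D_n(V)^m$ is a $\hat V$-valued function of $\alpha:[m]\to[n]$, which vanishes if $\alpha\notin\Delta_{**}$ or if $\alpha$ misses some $i$ with $2\le i\le n-1$. A $\Delta_{**}$-equivariant map $\phi:E\to D_n(V)$ is therefore given by $\phi(e)(\alpha)=f(\alpha e)$ for $\alpha\in\Delta_{**}$, where $f:E^n\to\hat V$ is any map killing these $\pd^i$.

The map $\phi$ is multiplicative if, for $x\in E^a$ and $y\in E^{m-a}$,
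$$
\phi(x*y)(\alpha)=\phi(x)(\alpha|_{[0,a]})+\phi(y)(\alpha|_{[a,m]}).
$$
Both sides vanish if $\alpha\notin\Delta_{**}$. If $\alpha\in\Delta_{**}$ and $\alpha(a)\in\{0,n\}$, the equation holds because $E^0$ is trivial. In the remaining cases the right-hand side is $0$, and the equations say precisely that $f$ kills products.
\end{proof}

\begin{lemma}\label{projector}
There is a natural projection $\pi$ of $\Hom(E^n,\hat V)$ onto $P_n(E,V)$. The operator $1-\pi$ is a $\mathbb Z$-linear combination of pullbacks by natural self-maps of $E^n$, each of which factors naturally through $E^{n-1}$ or through some $E^a\by E^{n-a}$ with $0<a<n$.
\end{lemma}
\begin{proof}
For $0<a<n$, collapsing $[a,n]$ and $[0,a]$ gives maps $p_a:E^n\to E^a$ and $q_a:E^n\to E^{n-a}$, respectively. Put $r_a(e)=p_a(e)*q_a(e)$. Since $E$ is reduced, for $x\in E^b$ and $y\in E^{n-b}$ we have
$$
r_a(x*y)=\begin{cases}r_a(x)*y&a<b,\\ x*y&a=b,\\ x*r_{a-b}(y)&a>b.\end{cases}
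$$
Thus $f-f\circ r_a$ kills $E^a*E^{n-a}$, and it kills $E^b*E^{n-b}$ if $f$ does. Applying all the operators $1-r_a^*$ in turn yields a map which kills all products.

For $2\le i\le n-1$, let $u_i=\pd^i\sigma^{i-1}$. This is induced by the self-map of $[n]$ which sends $i$ to $i-1$ and fixes everything else. It takes inner vertices to inner vertices, so $u_i$ takes products to products. We have $u_i\pd^i=\pd^i$, and $u_i\pd^j$ factors through $\pd^j$ for $j>i$. So applying $1-u_{n-1}^*,\dots,1-u_2^*$, in that order, yields a primitive map.

Let $\pi$ be the composite of all these operators. Each of them fixes primitive maps, so $\pi$ is a projection. Expanding the composite gives the description of $1-\pi$.
\end{proof}

Call an SDC \emph{elementary} if it has the form $D=\prod_{n\ge2}D_n(V_n)$. Every acyclic complex of vector spaces in positive degrees is $N(D)$ for some such $D$.

\begin{corollary}\label{split}
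If $D$ is elementary, then every cochain map $N(E)\to N(D)$ is induced by a morphism $E\to D$. Any fibration $E\to F$ which is a quasi-isomorphism is isomorphic to a projection $F\by D\to F$, and so has a section.
\end{corollary}
\begin{proof}
We may take $D=D_n(V)$. By (\ref{aw}), a cochain map gives a morphism of quasi-comonoids on tangent spaces. As in Lemma \ref{prim}, this is determined by a primitive linear map $\ell:\CC^n(E)\to V\ten k$. Choose $f:E^n\to\hat V$ with derivative $\ell$. Then $\pi f$ is primitive, with derivative $\pi\ell=\ell$.

For the second statement, write the kernel of $N(E)\to N(F)$ as $N(D)$, and lift a retraction $N(E)\to N(D)$ to a morphism. Then $E\to F\by D$ is bijective on tangent spaces, so is an isomorphism.
\end{proof}

\subsection{Derived functions}

\begin{theorem}\label{key}
For a reduced SDC $E$ and $n\ge1$, every map $\MC(E)\to\MC(K_n(V))$ is homotopic to one induced by a morphism $E\to K_n(V)$.
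\end{theorem}
\begin{proof}
The simplicial sets $Q(E,F)=\Hom(E,F^{\Delta^\bt})$ make reduced SDCs into a simplicial category. Since $\MC(F)\simeq\MC(F^{\Delta^m})$, there is a natural map
$$
c_{E,F}:Q(E,F)\to|\Map(\MC(E),\MC(F^{\Delta^\bt}))|\simeq\Map(\MC(E),\MC(F)).
$$
We will show that this is an equivalence for $F=K_n(V)$.

\emph{Step 1: reduction to $n=1$.} For $j\ge2$, the map $D_j(V)^{\Delta^1}\to D_j(V)\by D_j(V)$ splits, by Example \ref{linear}. The identity of $D_j(V)$ is therefore simplicially homotopic to zero. Likewise, for any horn $L\subset\Delta^m$, the map
$$
D_{n+1}(V)^{\Delta^m}\to D_{n+1}(V)^L\by_{K_n(V)^L}K_n(V)^{\Delta^m}
$$
splits. Hence $Q(E,D_{n+1}(V))\to Q(E,K_n(V))$ is a Kan fibration, with contractible source and with fibre $Q(E,K_{n+1}(V))$. By Lemma \ref{tangent}, the targets of $c$ form a similar fibre sequence. So the case $n+1$ follows from the case $n$ by taking loops. From now on, put $K=K_1(V)$.

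\emph{Step 2: products of the $D_n(\L)$.} Write $K^{\Delta^m}$ as the product of $K$ and an acyclic complement. By Example \ref{linear} and Lemma \ref{prim}, this gives an isomorphism
\begin{equation}\label{Qm}
Q(E,K)_m\cong P_1(E,V)\oplus\bigoplus_{j\ge2}P_j(E,V)^{\oplus a_{mj}},
\end{equation}
natural in $E$, where the sum is finite.

If $E=\Pi Y$, every element of level $j\ge2$ is a product, so $P_j(E,V)=0$. Thus $Q(\Pi Y,K)$ is the discrete set $\Hom(Y,\hat V)$, and $c_{\Pi Y,K}$ is an equivalence.

Any product of copies of the $D_n(\L)$, for $n\ge1$, has the form $\Pi Y\by D$, with $D$ acyclic and simplicially contractible. Its projection to $\Pi Y$ is both a quasi-isomorphism and a simplicial homotopy equivalence. So $c_{-,K}$ is an equivalence for these products too.

\emph{Step 3: a resolution.} The functor $E\mapsto(P_n(E,\L))_{n\ge1}$, with values in the opposite of the category of sequences of sets, has right adjoint $(I_n)\mapsto\prod_nD_n(\L)^{I_n}$. Let $E\to J(\bt)$ be the cosimplicial resolution given by the resulting monad. Each $J(s)$ is a product as in Step 2. The resolution acquires an extra degeneracy on applying the left adjoint, so the augmented complexes
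\begin{equation}\label{Pres}
P_n(J(\bt),V)\to P_n(E,V)
\end{equation}
are acyclic for $V=\L$.

Call a functor $\Phi$ from reduced SDCs to formal discs \emph{good} if $\Phi E\simeq\Tot\Phi J(\bt)$. Finite products of good functors are good. By Lemma \ref{tot} and Corollary \ref{functions}(4), $\Phi$ is good if and only if
$$
\Hom(\Phi J(\bt),\hat V)\to\Hom(\Phi E,\hat V)
$$
is acyclic for $V=\L$. It is then acyclic for every $V$.

We claim that each functor $(-)^n$ is good. This is trivial for $n=0$. Assume it below $n$, and let $H$ be the homology of the augmented complex $\Hom(J(\bt)^n,\hat\L)$. The operator $\pi$ of Lemma \ref{projector} acts as zero on $H$, because it factors through (\ref{Pres}). So does $1-\pi$, because $(-)^{n-1}$ and $(-)^a\by(-)^{n-a}$ are good. Hence $H=0$, which proves the claim.

\emph{Step 4: conclusion.} The claim has two consequences. First, (\ref{Pres}) is acyclic for every $V$, being a direct summand of an acyclic complex. By (\ref{Qm}), it follows that
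$$
|Q(J(\bt),K)|\simeq Q(E,K).
$$
Secondly, each $\CC^n(E)\to\CC^n(J(\bt))$ is a resolution, so $\MC(E)\simeq\Tot\MC(J(\bt))$ by Lemma \ref{tangent}. The $\MC(J(s))$ are formal discs, so Lemma \ref{tot} gives
$$
|\Map(\MC(J(\bt)),\hat V)|\simeq\Map(\MC(E),\hat V).
$$
Thus $c_{E,K}$ is the realisation of the equivalences $c_{J(s),K}$.
\end{proof}

\section{Constructing an SDC for an Arbitrary Problem}

\subsection{The gauge group}

For functors $W,Y$ from $\cA$ to spaces, put $[W,Y](A)=\Map(W\by\Spec A,Y)$. For a point $y\in[W,Y](k)$, let $[W,Y]_y(A)$ be the fibre of $[W,Y](A)\to[W,Y](k)$ over $y$.

\begin{lemma}\label{mapping}
If $W$ and $Y$ are formal discs, then $[W,Y](k)$ is a set, and each $[W,Y]_y$ is a formal disc.
\end{lemma}
\begin{proof}
By (\ref{prod}), $[W,Y](A)$ is the homotopy limit of the spaces $Y(O_j\ten A)$. Hence $[W,Y](k)$ is a set, and $[W,Y]_y$ is a formal moduli problem. If $Y=\hat V$, then $\H^{s+1}([W,Y]_y)=\varprojlim^s_jV\ten O_j\ten k$. Now apply Lemma \ref{lim} and Corollary \ref{functions}(3).
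\end{proof}

\begin{lemma}\label{gauge}
For every $X\in\FMP^{\ge0}$, there are a formal group $G$ and a map $X\to BG$ which is injective on $\H^0$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{cells} to $\Spec k\to X$, with $n=1$. We obtain a pro-representable $U\to X$ with $\H^*(U/X)$ concentrated in degree $1$. Write this group as $V\ten k$.

For $x\in X(A)$, the fibre $U_x=U\by_X\Spec A$ lies in $\FMP^{\ge1}$, and $V\ten k\subset\H^1(U_x)$. Corollary \ref{functions}(3) gives a map $U_x\to\hat V$ inducing the identity on this subspace, and hence an equivalence $U_x\simeq\hat V\by\Spec A$ over $\Spec A$. Fix such a trivialisation for $A=k$. A \emph{frame} at $x$ is a trivialisation of $U_x$ which reduces to the fixed one.

An element of $[\hat V,\hat V](A)$ which is invertible over $k$ is invertible, as we see on tangent complexes. So by Lemma \ref{mapping}, $G=[\hat V,\hat V]_{\id}$ is a formal group, and every automorphism over $k$ lifts to one over $A$. Frames at $x$ therefore exist, and they form a $G(A)$-torsor, functorially in $x$. This defines a map $X\to BG$, whose fibre $Z$ is the space of framed points.

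Evaluating frames at $0\in\hat V$ factors $Z\to X$ through $U$. Since $\H^0(U)=0$, the map $\H^0(Z)\to\H^0(X)$ is zero, so $\H^0(X)\to\H^0(BG)$ is injective.
\end{proof}

\subsection{The higher levels}

\begin{theorem}\label{realise}
Let $F$ be an SDC and $X\in\FMP^{\ge0}$. For every map $f:X\to\DDef(F)$, there are a fibration $E\to F$ and an equivalence $X\simeq\DDef(E)$ over $\DDef(F)$. If $f$ is injective on $\H^0$, then we may take $E^0=F^0$.
\end{theorem}
\begin{proof}
Since $\DDef(cG)=BG$, Lemma \ref{gauge} allows us to replace $F$ by some $F\by cG$, and so to assume that $f$ is injective on $\H^0$. Then $\H^{\le0}(X/F)=0$, where we omit $\DDef$ from the notation for cohomology. It suffices to prove the following, for all $n\ge0$.

\begin{quote}
If $\H^{\le n}(X/F)=0$, then $f$ lifts along a fibration $F^+\to F$, which is an isomorphism in levels $\le n$, in such a way that $\H^{\le n+1}(X/F^+)=0$.
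\end{quote}

Indeed, iterating this gives a tower which stabilises in each level. Its limit $E$ is an SDC, and by Lemma \ref{tangent} the functor $\DDef$ preserves this limit. We obtain a map $X\to\DDef(E)$ with $\H^*(X/E)=0$.

To prove the statement, let $G=F^0$, and let $\bar X$ be the fibre of $X\to BG$. Then $f$ amounts to a $G$-equivariant map $\bar f:\bar X\to\MC(\bar F)$. We have $\H^*(\bar X/\bar F)=\H^*(X/F)$, and hence $\bar X\in\FMP^{\ge1}$.

\emph{Step 1: ignoring the action.} We find a fibration $F'\to\bar F$, bijective in levels $\le n$, and a lift $u:\bar X\to\MC(F')$ of $\bar f$, inducing
\begin{equation}\label{kill}
\H^{n+1}(\bar X/\bar F)\cong\H^{n+1}(F'/\bar F).
\end{equation}
Write $\H^{n+1}(\bar X/\bar F)=V\ten k$. If $n=0$, this is a subspace of $\H^1(\bar X)$, so by Corollary \ref{functions}(3) we may take $F'=\bar F\by K_1(V)$.

If $n\ge1$, Corollary \ref{functions}(2) gives a map $\MC(\bar F)\to\MC(K_n(V))$, with a null-homotopy on $\bar X$, inducing the identity of $V\ten k$. By Theorem \ref{key}, we may assume that the map comes from a morphism $\bar F\to K_n(V)$. Put
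$$
F'=\bar F\by_{K_n(V)}D_{n+1}(V).
$$
Then $\MC(F')$ is the homotopy fibre, and the null-homotopy provides $u$.

\emph{Step 2: coinduction.} The functor $[G,-]$, with the action by translation, is right adjoint to the functor which forgets the action. Its counit is evaluation at $1$. Let $R$ be a reduced SDC, and $\omega$ a Maurer--Cartan element of the quasi-comonoid $[G,R](k)$. By Lemma \ref{mapping}, the functors $[G,R^m]_{\omega^{*m}}$ form a reduced SDC $[G,R]_\omega$. It carries an action of $G$, since $G(k)$ is trivial.

The formal discs $\mc^m([G,R]_\omega)$ and $[G,\mc^m(R)]_\omega$ agree. Indeed, on $A\in\C_\L$ both are the part of $\varprojlim_j\Hom(\Xi_m,R(O_j\ten A))$ lying over $\omega$. As $[G,-]$ preserves limits, the points of $[G,\MC(R)](k)$ are just the elements $\omega$, and there is an equivariant equivalence
\begin{equation}\label{coind}
\MC([G,R]_\omega)\simeq[G,\MC(R)]_\omega.
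\end{equation}
It is natural in $(R,\omega)$, and compatible with the unit and counit, since this is so on $\C_\L$ for each $m$.

The adjoint of $u$ is an equivariant map $\bar X\to[G,\MC(F')]$. Let $\omega'$ be the image of $\bar X(k)$, and $\omega$ its image in $[G,\MC(\bar F)](k)$. The unit maps $\bar F$ equivariantly to $[G,\bar F]_\omega$. Put
$$
\bar F^+=\bar F\by_{[G,\bar F]_\omega}[G,F']_{\omega'},\qquad F^+=\bar F^+\rtimes G.
$$
The map $F'\to\bar F$ is a projection in each level, and an isomorphism in levels $\le n$. The same is therefore true of $[G,F']_{\omega'}\to[G,\bar F]_\omega$, and of $\bar F^+\to\bar F$. In particular, $\H^{\le n}(\bar F^+/\bar F)=0$.

By (\ref{coind}) and Lemma \ref{tangent}, $\bar f$ and the adjoint of $u$ define an equivariant lift $\bar X\to\MC(\bar F^+)$, and hence a lift $X\to\DDef(F^+)$ of $f$. The counit gives a morphism $\bar F^+\to F'$ over $\bar F$, which takes this lift to $u$. So (\ref{kill}) factors through the map $\H^{n+1}(\bar X/\bar F)\to\H^{n+1}(\bar F^+/\bar F)$, which must be injective. The sequence (\ref{les}) now gives $\H^{\le n+1}(\bar X/\bar F^+)=0$, as required.
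\end{proof}

\begin{corollary}\label{which}
Every $X\in\FMP^{\ge0}$ is $\DDef(E)$ for some SDC $E$. A formal group $G$ occurs as the gauge group of such an $E$ if and only if some map $X\to BG$ is injective on $\H^0$.
\end{corollary}
\begin{proof}
Take $F$ to be trivial, and then to be $cG$. For necessity, note that $\H^0(E)\subset\CC^0(E)$.
\end{proof}

\subsection{The monad associated to an SDC}

Following \cite{Pr1} \S3, a functor $\cB:\C_\L\to\mathrm{Cat}$ has \emph{uniformly trivial deformation theory} if its functor of morphisms is smooth and homogeneous (with no condition on the value at $k$), and surjections of rings induce full and essentially surjective functors.

Let $\top$ be a monad on such a $\cB$, and take a $\top$-algebra $b$ over $k$, with underlying object lifted to $B$. By \cite{Pr1} \S3.1, its deformation groupoid $\Def_{\cB^\top,b}$ is governed by an SDC. The $n$th level is the part of $\Hom(\top^nB,B)$ lifting the iterated structure map of $b$. The operators come from the monad structure, and $g*h=g\circ\top^mh$ for $g$ of level $m$.

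\begin{theorem}\label{monad}
Every SDC $E$ is isomorphic to one of this form.
\end{theorem}
\begin{proof}
Let $\cB(A)$ have objects $0,1,2,\dots$, and morphisms
$$
\Hom(n,m)=\coprod_{0\le j\le n}\Delta_+(\underline{n-j},\underline m)\by E^j(A).
$$
Given $(\alpha,e):n\to m$ and $(\alpha',e'):m\to l$, with $e'$ of level $j'$, write $\alpha=\alpha_1+\alpha_2$, where the summands have targets $\underline{m-j'}$ and $\underline{j'}$. Define
$$
(\alpha',e')\circ(\alpha,e)=(\alpha'\alpha_1,\ \alpha_2^*(e')*e).
$$
The identities are $(\id,1)$. A third morphism $(\alpha'',e'')$ splits $\alpha'$ as $\alpha_1'+\alpha_2'$, and hence $\alpha_1$ as $\alpha_{11}+\alpha_{12}$. By (\ref{sum}), both triple composites equal
$$
(\alpha''\alpha'_1\alpha_{11},\ (\alpha'_2\alpha_{12})^*(e'')*\alpha_2^*(e')*e).
$$
So $\cB$ is a category. Its objects are constant, and its morphisms form a disjoint union of formal discs, so its deformation theory is uniformly trivial.

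Put $\top n=1+n$ and $\top(\alpha,e)=(\id_{\underline1}+\alpha,e)$. For $\gamma:\underline a\to\underline b$, the morphisms $(\gamma+\id,1)$ form a natural transformation $\top^a\to\top^b$, since both composites in the naturality square are $(\gamma+\alpha,e)$. The monoid $\underline1\in\Delta_+$ thus makes $\top$ a monad.

Finally, $\Hom(\top^n0,0)=E^n$. Precomposition with $(\gamma,1)$ is $\gamma^*$, and $g\circ\top^mh=g*h$. The unique element of $E^1(k)$ makes $0$ a $\top$-algebra over $k$, and its SDC is $E$.
\end{proof}

\subsection{Classical deformation problems}

Let $\fD$ be a pseudofunctor from $\C_\L$ to small groupoids, with $\fD(k)$ equivalent to a point. As in \cite{Rim}, it is \emph{homogeneous} if $\fD(A\by_BC)$ is the $2$-fibre product $\fD(A)\by_{\fD(B)}\fD(C)$ whenever $A\to B$ is surjective.

\begin{theorem}\label{classical}
The following are equivalent.
\begin{enumerate}
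\item $\fD$ is homogeneous.
\item $\fD\simeq\Def_E$ for some SDC $E$.
\item $\fD\simeq\Def_{\cB^\top,b}$ for an algebra $b$ over a monad $\top$, on a category $\cB$ with uniformly trivial deformation theory.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication (3)$\Rightarrow$(2) is Pridham's, and (2)$\Rightarrow$(3) is Theorem \ref{monad}. We have (2)$\Rightarrow$(1) because $\Def_E$ is the restriction of a formal moduli problem.

Assume (1). We first find a smooth map $U\to\fD$, with $U=\varinjlim\Spec R_\alpha$ and $R_\alpha\in\C_\L$. Start with $U=\Spec k$. Suppose given a small extension $A\to B$, elements $u\in U(B)$ and $x\in\fD(A)$, and an isomorphism between their images in $\fD(B)$. By homogeneity, $U\to\fD$ extends to $\varinjlim\Spec(R_\alpha\by_BA)$, where this lifting problem has a solution. Treat all lifting problems in turn, repeat countably many times, and take the colimit.

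We now argue as in Lemma \ref{gauge}. For $x\in\fD(A)$, the fibre $U_x$ is a smooth homogeneous set-valued functor on $\C_A$, whose tangent space $V\ten k$ does not depend on $x$. By Lemma \ref{disc}, applied over $A$, it is isomorphic to $\hat V\by\Spec A$. Frames thus give a torsor $Z\to\fD$ under the formal group $G=[\hat V,\hat V]_{\id}$, and $\fD\simeq[Z/G]$.

The functor $Z$ is homogeneous, being the fibre of $\fD\to BG$. The map $Z\to\fD$ is faithful and factors through the set-valued functor $U$, so $Z$ is equivalent to a set-valued functor.

The embedding of homogeneous functors in $\FMP$ preserves products with $G$, so $G$ acts on $Z$ in $\FMP$. The quotient lies in $\FMP^{\ge0}$, and restricts to $\fD$ on $\C_\L$. Corollary \ref{which} now gives (2).
\end{proof}

In particular, every problem built from a monad and a comonad as in \cite{Pr1} Theorem 3.5 can be built from a monad alone, on a different category.

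\section{Minimal Models}

\subsection{Existence and uniqueness}

\begin{theorem}\label{strict}
If $E$ is reduced and $F$ is any SDC, then every map $f:\DDef(E)\to\DDef(F)$ is homotopic to one induced by a morphism $E\to F$.
\end{theorem}
\begin{proof}
By Corollary \ref{functions}(1), $f$ lifts to $\DDef(\bar F)$, so we may assume that $F$ is reduced. Apply Theorem \ref{realise} to $(\id,f):\DDef(E)\to\DDef(E\by F)$. This gives a fibration $(p,q):E'\to E\by F$ of reduced SDCs, with $p$ a quasi-isomorphism and $\DDef(q)\simeq f\circ\DDef(p)$. By Corollary \ref{split}, $p$ has a section $s$, and $qs$ induces $f$.
\end{proof}

\begin{definition}
An SDC $M$ is \emph{minimal} if the differential on $N(M)$ is zero.
\end{definition}

The next result is the analogue, over any $\L$, of the decomposition of an $L_\infty$-algebra into minimal and linear contractible parts \cite{Kon}.

\begin{theorem}\label{minimal}
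Let $X\in\FMP^{\ge1}$.
\begin{enumerate}
\item There is a minimal SDC $M$ with $\DDef(M)\simeq X$, and it is unique up to isomorphism.
\item Every SDC $E$ with $\DDef(E)\simeq X$ receives a quasi-isomorphism from $M$. If $E$ is reduced, then $E\cong M\by D$ with $D$ elementary.
\item We have $\dim M^n=\sum_i\binom ni\dim\H^i(X)$, and $\dim E^n\ge\dim M^n$ for all such $E$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Corollary \ref{which}, $X\simeq\DDef(E)$ for some reduced $E$. For any such $E$, write $N(E)=\H^*(E)\oplus N(D)$ with $D$ elementary. Corollary \ref{split} lifts the projection to a fibration $E\to D$. Its fibre $M$ over zero is minimal, and $M\to E$ is a quasi-isomorphism.

By Theorem \ref{strict}, there is a morphism $E\to M$ inducing the inverse map on cohomology. Then $E\to M\by D$ is bijective on tangent spaces, so is an isomorphism.

Theorem \ref{strict} also gives a quasi-isomorphism from $M$ to any other SDC for $X$. If the target is minimal, this is bijective on $N$, and so is an isomorphism. Finally, (3) follows from the decomposition $\CC^n\cong\bigoplus_i(N^i)^{\oplus\binom ni}$.
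\end{proof}

\subsection{Problems with automorphisms}

When $\H^0\ne0$, the gauge group may have to be infinite-dimensional even though the cohomology is finite-dimensional. There is then no minimal model.

\begin{example}
Let $\L=k$ be algebraically closed of characteristic $p$. Let $\fD$ be the deformation groupoid of a supersingular elliptic curve, with its origin forgotten. Its spaces of first-order automorphisms and deformations both have dimension $1$. Suppose that $\fD\simeq\Def_E$, with $G=E^0$ of finite dimension, and let $\g=\Lie G$.

Let $H_0$ be the formal group of the curve. By the Serre--Tate theorem \cite{Kat}, some deformation over $k[\eps]$ has a formal group $H$ which is a non-trivial deformation of $H_0$. Translations are automorphisms in $\fD$, so they embed $H$ in $G\by\Spec k[\eps]$. It follows that the non-zero class of $H$ in $\H^2(H_0,\Lie H_0)$ maps to zero in $\H^2(H_0,\g)$, where $H_0$ acts on $\g$ by the adjoint action.

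Now consider the augmentation ideal $I$ of the commutative algebra of distributions on $H_0$. Its elements are nilpotent, because the Cartier duals of the groups $H_0[p^r]$ are connected. We also have $I=I^2$, because $\Hom(H_0,\hat{\mathbb G}_a)=0$. Every finite-dimensional representation of $H_0$ is therefore trivial. So $\Lie H_0$ is a direct summand of the representation $\g$, and the map on $\H^2$ is injective. This is a contradiction.
\end{example}

\begin{example}\label{string}
Let $\L=k$ have characteristic zero, and let $c$ be a cocycle generating $\H^3(\mathfrak{sl}_2,k)$. Take $L=\mathfrak{sl}_2\oplus kz\oplus kv$, with $v$ in degree $2$ and the rest in degree $0$. Make this an $L_\infty$-algebra whose only non-zero brackets are that of $\mathfrak{sl}_2$ and
$$
l_4(v,x_1,x_2,x_3)=c(x_1,x_2,x_3)z\qquad(x_i\in\mathfrak{sl}_2).
$$
The higher Jacobi identities reduce to $dc=0$.

By the equivalence of \cite{Pr3} and \cite{Lu1}, an SDC for the associated formal moduli problem gives an $L_\infty$-morphism $\phi:L\to\g=\Lie E^0$, with $\phi_1$ injective in degree $0$. The equation for $\phi$ on $(v,x_1,x_2,x_3)$ says that $c\cdot\phi_1(z)$ is the coboundary of the $\g$-valued cochain $\pm\phi_3(v,-,-)$ on $\mathfrak{sl}_2$. If $\g$ were finite-dimensional, the invariant line $k\phi_1(z)$ would be a direct summand, by Weyl's theorem. Then $c$ would be a coboundary, which it is not.
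\end{example}

\section{Equivalence between SDCs and Formal Moduli Problems}

\begin{theorem}\label{equiv}
For every complete Noetherian local ring $\L$, the functor $\DDef$ induces an equivalence of $\infty$-categories
$$
\SDC[\text{\upshape quasi-isomorphisms}^{-1}]\simeq\FMP^{\ge0}.
$$
It likewise identifies the localisation of the category of reduced SDCs with $\FMP^{\ge1}$.
\end{theorem}
\begin{proof}
Both targets are closed under limits in $\FMP$. Lemma \ref{tangent} and Theorem \ref{realise} verify the hypotheses of Theorem \ref{cis}(1).
\end{proof}

Brantner and Mathew \cite{BM} prove, over any such $\L$, that the tangent complex identifies $\FMP$ with the algebras for a monad on complexes of $k$-vector spaces which preserves sifted colimits. These are the partition Lie algebras, graded so that $\pi_i=\H^{1-i}$. The following corollary extends the comparison with DGLAs in \cite{Pr1} \S6 to all fields.

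\begin{corollary}\label{partition}
If $\L=k$, then the $\infty$-category of SDCs is equivalent to that of partition Lie algebras $\g$ with $\pi_i\g=0$ for $i>1$.\qed
\end{corollary}

Finally, we remove the bound on cohomology. Simplicial SDCs were used in \cite{Pr6} to describe particular problems with higher automorphisms. Call a map of simplicial SDCs a quasi-isomorphism if it induces one on the direct sum total complexes of $N(E_\bt)$.

\begin{theorem}\label{all}
For every $\L$, the functor $E_\bt\mapsto|\DDef(E_\bt)|$, where the realisation is taken in $\FMP$, identifies $\FMP$ with the localisation of simplicial SDCs at the quasi-isomorphisms.
\end{theorem}
\begin{proof}
Simplicial SDCs, with levelwise fibrations and these quasi-isomorphisms, form a category of fibrant objects. By the theorem of \cite{BM} just quoted, $T$ preserves realisations. Realisation of complexes is exact, so realisation in $\FMP$ preserves finite limits. Our functor therefore preserves the final object and pullbacks along fibrations, and inverts precisely the quasi-isomorphisms.

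It remains to verify the last hypothesis of Theorem \ref{cis}(1). Given $X\to|\DDef(F_\bt)|$, put
$$
X_n=\DDef(F_n)\by_{|\DDef(F_\bt)|}X,
$$
so that $|X_\bt|\simeq X$. As in \cite{Lu1} \S1.5, we construct a map $U_\bt\to X_\bt$ inductively. Write $L_n$ and $M_n$ for latching and matching objects. Use Lemma \ref{cells} to choose a factorisation
$$
L_nU\to U_n\to X_n\by_{M_nX}M_nU,
$$
in which the first map attaches cells, and the second has no relative cohomology in degrees $\ge2$. The lemma applies because $L_nU$ is built from $\Spec k$ by pushouts of the earlier maps $L_jU\to U_j$, and so is pro-representable.

By Corollary \ref{functions}(1), the second map is surjective on $\pi_0$ at every $A\in\cA$. Thus $U_\bt(A)\to X_\bt(A)$ is a trivial Kan fibration of simplicial spaces, and so induces an equivalence on realisations (\cite{Lu2} \S A.5). Since $\FMP$ is reflective in the functor category, it follows that $|U_\bt|\simeq X$.

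By Theorems \ref{equiv} and \ref{cis}(2), the map $U_\bt\to\DDef(F_\bt)$ comes from a morphism in the levelwise localisation of simplicial SDCs. In a category of fibrant objects, such a morphism is represented by a roof $E'_\bt\xleftarrow{\sim}E_\bt\to F_\bt$ \cite{Bro}. The map $E_\bt\to F_\bt$ then realises $X\to|\DDef(F_\bt)|$.
\end{proof}

\end{document}
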